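# Non-positively curved graph manifolds virtually dominate all graph manifolds

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $N$ be a closed oriented 3-manifold of zero simplicial volume. We show that every closed non-positively curved graph manifold has a finite cover that maps onto $N$ with non-zero degree. The graph manifolds having such a cover for every $N$ are characterized by an explicit condition on their charges and intersection numbers. For the others we give a numerical obstruction, and we find chains in the virtual domination order that are ordered like the rationals.

## 0. Introduction

**0.1 Results.** Given closed oriented 3-manifolds $M$ and $N$, when does a finite cover of $M$ admit a map of non-zero degree to $N$? If one does, we say that $M$ *virtually dominates* $N$ and write $M\succeq N$. Since finite covers can be pulled back, this relation is transitive. It does not change when either manifold is replaced by a finite cover or has its orientation reversed.

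The simplicial volume gives an obstruction: $M\succeq N$ and $\|M\|=0$ imply $\|N\|=0$. Answering a question of Agol, Sun [13] proved that a closed hyperbolic 3-manifold virtually dominates every closed oriented 3-manifold. Liu and Sun [4] obtained degree one, and Sun [14] extended this to all $M$ with $\|M\|>0$.

What remains is the case $\|M\|=\|N\|=0$, whose main part concerns graph manifolds. Wang's ordering of aspherical 3-manifolds [16] treats these as a single class. Derbez and Wang [2] showed that they all have virtually positive Seifert volume. On the other hand, by Sullivan [12] the link of a normal surface singularity does not dominate $T^3$.

Let $\mathfrak M$ consist of the closed oriented irreducible 3-manifolds that have a JSJ torus and whose JSJ pieces are Seifert fibered over orientable orbifolds of negative Euler characteristic. A *graph manifold* will mean a closed oriented 3-manifold with a finite cover in $\mathfrak M$. We call $M$ *universal* if $M\succeq N$ for every closed oriented $N$ with $\|N\|=0$.

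**Theorem A.** *A graph manifold carrying a Riemannian metric of non-positive sectional curvature (an NPC-metric) is universal.*

Thus, for a closed oriented NPC 3-manifold that is not Seifert fibered, simplicial volume is the only obstruction to virtual domination.

The next theorem finds all universal graph manifolds. Charges and signed components are defined in 0.2 and 0.3.

**Theorem B.** *For $M\in\mathfrak M$ the following are equivalent.*

1. *$M$ is universal.*
2. *$M$ virtually dominates some graph manifold with an NPC-metric.*
3. *Some finite cover $M'$ has a JSJ torus $T$ for which $H_1(T;\mathbb Q)\to H_1(M';\mathbb Q)$ is injective.*
4. *At least one of the following holds:*
   - (i) *some signed component is indefinite;*
   - (ii) *two distinct singular signed components are adjacent;*
   - (iii) *some block of zero charge is adjacent both to a block of positive charge and to a block of negative charge.*

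**Corollary.** *A closed oriented 3-manifold $M$ is universal iff either $\|M\|>0$, or some prime summand of $M$ has a finite cover in $\mathfrak M$ satisfying* (i), (ii) *or* (iii).

The non-universal graph manifolds are far from being all equivalent. In 0.3 we define spectral invariants $\theta(M)$ and $\rho(M)$. Call $M\in\mathfrak M$ *one-signed* if the charges on the two sides of each JSJ torus have positive product, and *alternating* if this product is always negative.

**Theorem C.** *Let $M,N\in\mathfrak M$.*

1. *If $M\succeq N$, then $\theta(M)\le\theta(N)$.*
2. *Let $M$ and $N$ be both one-signed or both alternating. If $\rho(M)>\rho(N)$, or if $\rho(M)=\rho(N)\in\mathbb Q$, then $M\succeq N$.*

We have $\cosh\theta=1/\rho$ for one-signed manifolds with $\rho<1$, and $\sinh\theta=1/\rho$ for alternating ones. So within each of these two classes, $\rho(M)>\rho(N)$ implies $M\succeq N$ and $N\not\succeq M$. Two blocks of charge $q>0$, joined by $p$ tori with intersection number one, give $\rho=p/q$. Hence the virtual domination order contains a copy of $\mathbb Q\cap(0,1)$.

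**Remark.** We do not control the degrees of the maps, and we do not determine the whole order among non-universal manifolds.

**Remark.** The method comes from Svetlov's proof that NPC graph manifolds virtually fiber [15]. He solves the compatibility equation of Buyalo and Kobel'skiĭ [1], realizes the solution block by block using two families of curves with weights $(1\pm\gamma)/2$, and glues the pieces. Here a solution is combined with the plumbing matrix of the target, and the pieces being glued are maps. Lemma 1.2 adapts the summation in the proof of his Theorem B. The holonomy in Section 3 is similar to the cocycle of Rubinstein and Wang [10].

**0.2 The graph $\Gamma_M$ and the charges.** We follow the conventions of [15]. Let $M\in\mathfrak M$ have blocks (JSJ pieces) $M_v$, $v\in V$, and JSJ tori $T_e$, $e\in E$. These sets form the dual graph $\Gamma_M$. We write $w:v\to v'$ for an oriented edge, $-w$ for its opposite, and $\partial v$ for the set of oriented edges starting at $v$.

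Orient the fibers of each block, and let $f_v$ be the class of a regular fiber of $M_v$. For $w\in\partial v$ with underlying edge $e$, let $f_w\in H_1(T_e)$ be the fiber of $M_v$ on the corresponding side of $T_e$. Let $\wedge_w$ be the intersection form of $T_e$, oriented as the boundary of that side. The integer $b_w=f_w\wedge_w f_{-w}$ is non-zero, and $b_{-w}=b_w$. The *charge* $k_v\in\mathbb Q$ is defined by

$$\sum_{w\in\partial v}\frac{f_{-w}}{b_w}=k_vf_v\quad\text{in } H_1(M_v;\mathbb Q).\tag{1}$$

The numbers $|b_w|$ and $k_v$ do not depend on the orientations of the fibers. Reversing the orientation of $M$ changes the signs of all charges.

**0.3 The matrix $H_M(\theta)$.** Put
$$K=\operatorname{diag}(|k_v|),\qquad A_{vv'}=\sum_{w:v\to v'}\frac1{|b_w|}.$$
Write $A=A^0+A^1$, where $A^0$ keeps exactly the entries with $\operatorname{sgn}k_v=\operatorname{sgn}k_{v'}$. For $\theta\ge0$ put
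$$H_M(\theta)=K-\cosh\theta\,A^0-\sinh\theta\,A^1 .$$

A *signed component* is a connected component of the subgraph spanned by the vertices of positive charge, of negative charge, or of zero charge. The matrix $H_M(0)$ is a variant of the matrices in [8, 15]. It is the direct sum of matrices $H_C$ indexed by the signed components. We call $C$ *definite*, *singular* or *indefinite* according as the least eigenvalue of $H_C$ is positive, zero or negative.

By the Perron–Frobenius theorem, this eigenvalue is simple and has a positive eigenvector. So the three cases occur exactly when there is a positive vector $a$ with $H_Ca$ entrywise positive, zero or negative, respectively.

Let $\theta(M)$ be the least $\theta\ge0$ for which $H_M(\theta)$ is not positive definite. If no charge vanishes, let $\rho(M)$ be the spectral radius of $K^{-1}A$.

**Lemma 0.1.** *Conditions* (i)–(iii), *the properties of being one-signed or alternating, and the numbers $\theta$ and $\rho$ are the same for $M\in\mathfrak M$ and for any finite cover $M'$.*

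*Proof.* We use the usual covering formulas (cf. [5, 7]). Suppose $M'_t$ covers $M_v$ with degree $d_t$, and with degree $m_t$ on regular fibers. If $w':t\to s$ lies over $w$ and its torus covers with degree $d_{w'}$, then $b_{w'}=m_tm_sb_w/d_{w'}$. The degrees $d_{w'}$, for $w'\in\partial t$ over a given $w$, add up to $d_t$. Together with (1), this gives
$$\sum_{s\text{ over }v'}A'_{ts}m_tm_s=d_tA_{vv'},\qquad k_tm_t^2=d_tk_v .$$

So the signs of charges are preserved. Moreover, if $\tilde a_t=m_ta_v$, then
$$(L'\tilde a)_t=\frac{d_t}{m_t}(La)_v\qquad\text{for } L=K,\ A^0,\ A^1 .$$
Every edge at $v$ lifts to an edge at $t$. Hence signed components map onto signed components, and their adjacencies lift. The lemma follows by lifting positive Perron–Frobenius vectors. ∎

**0.4 Plumbings.** A *plumbing* is a closed oriented manifold glued by linear maps from blocks $\Sigma_v\times S^1$, with all $b_w=\pm1$. Here $\Sigma_v$ is any compact connected oriented surface with non-empty boundary. The charges are defined by (1) and are integers. A plumbing is *standard* if its graph is simple, all $b_w=1$, and all $\Sigma_v$ have positive genus. We need four facts.

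**(P1)** *Every closed oriented $N$ with $\|N\|=0$ is a plumbing whose graph is simple and has an edge.*

By geometrization and [11], $N$ is a graph manifold in Waldhausen's wider sense, which allows connected sums. Such manifolds are plumbings [6]. Non-orientable bases are removed by splitting off circle bundles over Möbius bands, refibering these over discs, and splitting off the exceptional fibers. Inserting blocks $T^2\times I$ whose fibers follow paths in the Farey graph makes all $b_w=\pm1$ and makes the graph simple.

**(P2)** *Every graph manifold is finitely covered by a standard plumbing.*

By [3, Lemma 2.1], some finite cover has product blocks of positive genus and $b_w=\pm1$. Pass to a finite cover of its graph that is simple and on which the class in $H^1(\Gamma;\mathbb Z/2)$ given by the signs vanishes. Then reorient the fibers.

**(P3)** *Let $M$ be standard. Let $\Gamma'\to\Gamma_M$ be a map from a finite graph whose vertices $x$ have positive integer weights $\pi_x$. Suppose that each $x$ over $v$ has exactly $\pi_x$ edges over each edge at $v$. Then $\Gamma'$ is the graph of a possibly disconnected plumbing covering $M$, with all $b_w=1$ and $k_x=\pi_xk_v$.*

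Indeed, take for $\Sigma_x$ the $\pi_x$-fold cyclic cover of $\Sigma_v$ dual to a non-separating closed curve. Every boundary torus lifts homeomorphically, and we glue the lifts according to $\Gamma'$.

**(P4)** *A plumbing whose bases have positive genus has finite covers with the same graph, the same $b_w$ and $k_v$, and bases of arbitrarily large genus.*

By [8, Lemma 3.2], an orientable surface $\Sigma$ of positive genus has a connected $n$-fold cover with prescribed boundary degrees, adding up to $n$ over each boundary component, provided that the prescribed number of boundary components has the parity of $n\chi(\Sigma)$. So for odd $n$ we may require each boundary component to have connected preimage.

Pull back the block $M_v$ to this cover. The classes $nb_wf_{-w}$ are now boundary sections, with sum $nk_vf_v$. Hence there is a homomorphism to $\mathbb Z/n$ that kills them and sends $f_v$ to $1$. The resulting cover of $M_v$ has boundary lattices $\langle nf_w,nf_{-w}\rangle$ and charge $k_v$. These covers fit together, and their genera tend to infinity with $n$.

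## 1. Proof of theorem A

The *compatibility equation* over $\Gamma_M$ is
$$k_va_v=\sum_{w:v\to v'}\frac{\gamma_w\,a_{v'}}{|b_w|}\quad(v\in V),\qquad \gamma_w=\gamma_{-w}.\tag{CE}$$

**Lemma 1.1** ([1]; see [15, Lemma 1.1]). *A manifold in $\mathfrak M$ with product blocks has an NPC-metric iff* (CE) *has a real solution with all $a_v>0$ and all $|\gamma_w|<1$.*

We first show that such a solution forces one of (i)–(iii). We then construct maps of non-zero degree under any of these conditions.

**Lemma 1.2.** *Suppose $M\in\mathfrak M$ satisfies none of* (i)–(iii). *Let $\{a,\gamma\}$ be a real solution of* (CE) *with $|\gamma_w|\le1$. Then, for every signed component $C$, the vector $(|a_v|)_{v\in C}$ lies in $\ker H_C$. Moreover,*
$$\operatorname{sgn}(k_v)\,\gamma_wa_va_{v'}=|a_va_{v'}|$$
*for every edge $w:v\to v'$ of $C$.*

*Proof.* Since (i) fails, all $H_C$ are positive semidefinite. In particular, a component of zero charge is a single vertex without loops. Since (iii) fails, the neighbours of such a vertex have charges of one sign.

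Put $s(v)=\operatorname{sgn}k_v$ if $k_v\ne0$. If $k_v=0$, let $s(v)$ be opposite to the sign of its neighbours. Then $s$ takes opposite values at the ends of every edge joining different components.

Multiply (CE) by $s(v)a_v$ and sum over $v$. The edges between different components cancel, and we obtain
$$0=\sum_C|a|^tH_C|a|+\sum_C\ \sum_{\substack{w:v\to v'\\ w\text{ in }C}}\frac{|a_va_{v'}|-s(v)\gamma_wa_va_{v'}}{|b_w|}.$$
Every term is non-negative, so every term vanishes. ∎

**Lemma 1.3.** *Let $M$ be a standard plumbing satisfying* (i), (ii) *or* (iii). *Then there are a set $V_1\subset V$, positive rationals $a_v,\pi_v$ for $v\in V_1$, and a symmetric rational matrix $(y_{vv'})_{v,v'\in V_1}$ supported on edges, such that*
$$\pi_vk_va_v=\sum_{v'\in V_1}y_{vv'}a_{v'},\qquad |y_{vv'}|\le\min(\pi_v,\pi_{v'}),\tag{2}$$
*and the inequality is strict for some edge $v_1v_2$ with both ends in $V_1$.*

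*Proof.* (i) Let $C$ be indefinite. If its charges vanish, it contains an edge $v_1v_2$. Take $V_1=\{v_1,v_2\}$, $a=\pi=1$ and $y=0$.

Otherwise take $V_1=C$, and a positive rational vector $a$ on $C$ with $H_Ca<0$ entrywise. On the edges of $C$ let $y$ be the sign of its charges, and put
$$\pi_v=\frac{(A^0a)_v}{|k_v|a_v}>1 .$$

(ii) Let $V_1$ be the union of the two components. On each of them let $a$ be a positive rational vector in $\ker H_C$. Put $\pi=1$. Inside each component let $y$ be the sign of its charges, and between the two let $y=0$. The inequality is strict on an edge joining them.

(iii) Let $z$ be adjacent to $p$ and $n$, with $k_p>0=k_z>k_n$. Take $V_1=\{p,z,n\}$, $a_p=a_n=1$, and an integer $a_z>\max(k_p,|k_n|)$. Put
$$y_{pz}=1,\quad y_{nz}=-1,\quad y_{pn}=0,\quad \pi_p=\frac{a_z}{k_p},\quad \pi_n=\frac{a_z}{|k_n|},\quad \pi_z=2.$$
The inequality is strict on $pz$. ∎

Now let $N$ be a plumbing as in (P1), with vertex set $U$. Define its *plumbing matrix* by $q_{uu}=k_u$, by $q_{uu'}=-b_w$ for an edge $w:u\to u'$, and by $q_{uu'}=0$ otherwise. For adjacent $u,u'$ we view $f_{u'}$ as a class on the common torus. Then (1) reads
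$$\sum_{u'}q_{uu'}f_{u'}=0\quad\text{in } H_1(N_u;\mathbb Z).\tag{3}$$

**Proposition 1.4.** *Let $M$ be a standard plumbing and let $N$ be as above. Suppose we are given a finite set $I$, maps $r:I\to V$ and $\lambda:I\to U$, and rationals $\pi_i>0$, $\varphi_i$, $h_i$, $Y_{ij}=Y_{ji}$, such that:*

- (a) *$Y_{ij}=0$ unless $r(i),r(j)$ are adjacent and $\lambda(i),\lambda(j)$ are equal or adjacent;*
- (b) *$\sum_{r(j)=v}|Y_{ij}|\le\pi_i$ for all $i\in I$ and $v\in V$;*
- (c) *for all $i\in I$ and $u\in U$,*
$$\pi_ik_{r(i)}\varphi_i\,\delta_{\lambda(i)u}-\sum_{\lambda(j)=u}Y_{ij}\varphi_j=h_i\,q_{\lambda(i)u};$$
- (d) *$\sum_{\lambda(i)=u}\varphi_ih_i\ne0$ for some $u\in U$.*

*Then $M\succeq N$.*

*Proof.* The hypotheses survive multiplication of $(\pi,Y,h)$, or of $(\varphi,h)$, by a positive integer. So we may assume that all the data are integers.

*The cover.* For each $i\in I$ and $\sigma=\pm1$, take a vertex $x=(i,\sigma)$ over $r(i)$. Give it weight $\pi_i$ and label $\lambda(x)=\lambda(i)$, and put $\varphi_x=\sigma\varphi_i$ and $h_x=\sigma h_i$. For each $v\in V$, add one unlabelled vertex $o_v$ over $v$, with $\varphi_{o_v}=0$.

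Join $(i,\sigma)$ to $(j,\sigma\operatorname{sgn}Y_{ij})$ by $|Y_{ij}|$ edges. For each neighbour $v'$ of $r(i)$, join $(i,\sigma)$ to $o_{v'}$ by $\pi_i-\sum_{r(j)=v'}|Y_{ij}|$ edges. This number is non-negative by (b). Put
$$P_v=2\sum_{r(i)=v}\pi_i,\qquad L_{vv'}=2\sum_{r(i)=v,\ r(j)=v'}|Y_{ij}|,$$
and take a large integer $D$. Give $o_v$ the weight $D-P_v$. For adjacent $v,v'$, join $o_v$ to $o_{v'}$ by $D-P_v-P_{v'}+L_{vv'}$ edges.

The hypothesis of (P3) holds, so we obtain a possibly disconnected cover $M'$ of $M$. By (P4), we may assume that its bases have genus as large as we like.

*The map on the tori.* A torus of $M'$ between blocks $x$ and $x'$ is an orbit of two commuting circle actions. We map it to $N$ equivariantly. The circle of $x$ acts on the target as the $\varphi_x$-th power of the circle of $N_{\lambda(x)}$, and likewise for $x'$. The target is chosen as follows:

- if the two labels are adjacent, it is the torus between the corresponding blocks;
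- if the labels coincide, or only one end is labelled, it is a single interior fiber of the corresponding block;
- if neither end is labelled, it is a point.

By (a), these are all the cases.

*The map on the blocks.* Let $x$ have label $u$, and choose a section $\Sigma_x\subset M'_x$. Its boundary represents $\sum_{w\in\partial x}f_{-w}-k_xf_x$. By (c), the image of this class in $H_1(N_u;\mathbb Z)$ is
$$-h_x\sum_{u'}q_{uu'}f_{u'},$$
which is zero by (3). So the image loops bound a singular connected oriented surface in $N_u$, of any sufficiently large genus. The required genus depends only on the homotopy classes of these loops, which we can keep fixed when applying (P4). Hence the map extends over $\Sigma_x$. We extend it to a map $M'_x\to N_u$ by equivariance.

For $o_v$, the map on the boundary is constant on fibers. The vertices $(i,1)$ and $(i,-1)$ send equally many edges to $o_v$, so their contributions to the boundary of a section cancel in $H_1(N;\mathbb Z)$. As before, the map extends over the section. We extend it over the block so that it is constant on fibers.

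*The degree.* Take all maps piecewise smooth, and take a generic point of $N_u$, with $u$ as in (d). The unlabelled blocks factor through surfaces, so they miss this point. Blocks with other labels miss it too.

Let $x$ have label $u$. The induced map $\Sigma_x\to\Sigma_u$ sends each boundary component to a point or into $\partial\Sigma_u$. By (c), it covers each component of $\partial\Sigma_u$ with total degree $h_x$. The degree on fibers is $\varphi_x$. So the total degree of $M'\to N$ is
$$\sum_{\lambda(x)=u}\varphi_xh_x=2\sum_{\lambda(i)=u}\varphi_ih_i\ne0 .$$
Therefore some component of $M'$ maps to $N$ with non-zero degree. ∎

**Proposition 1.5.** *If $M\in\mathfrak M$ satisfies* (i), (ii) *or* (iii), *then $M$ is universal.*

*Proof.* By (P2) and Lemma 0.1, we may assume that $M$ is standard. Let $N$ be as in (P1), and take the data of Lemma 1.3. Let $J$ be the matrix on $V_1$ with $J_{v_1v_2}=J_{v_2v_1}=1$ and all other entries zero.

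Put $I=V_1\times U$, and let $r,\lambda$ be the projections. For a small rational $\eta>0$, define
$$\pi_{(v,u)}=\pi_v,\qquad \varphi_{(v,u)}=a_v,\qquad h_{(v,u)}=\eta\,(Ja)_v,$$
$$Y_{(v,u)(v',u')}=y_{vv'}\delta_{uu'}-\eta\,J_{vv'}q_{uu'} .$$

Condition (a) is clear. Condition (b) holds for small $\eta$, because the inequality in (2) is strict on $v_1v_2$. In (c), the terms without $\eta$ cancel by (2), leaving $\eta(Ja)_vq_{uu'}$. The sum in (d) equals $2\eta a_{v_1}a_{v_2}$. So Proposition 1.4 applies. ∎

*Proof of theorem A.* We may assume that $M$ is standard. Take the solution of (CE) given by Lemma 1.1, and suppose that (i)–(iii) all fail.

Since all $a_v>0$, Lemma 1.2 shows that every signed component is singular. Since (ii) fails, there is only one component, and it contains an edge $w$. Lemma 1.2 then gives $|\gamma_w|=1$, a contradiction. Hence Proposition 1.5 applies. ∎

## 2. Proof of theorem B

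Let $N\in\mathfrak M$ be a plumbing. It is aspherical, and its torsion-free group $\pi_1N$ acts without inversions on the Bass–Serre tree $\mathcal T_N$. We give the edges of this tree length one.

**Lemma 2.1.** *Let $1\ne g\in\pi_1N$.*

- *If $g$ is hyperbolic on $\mathcal T_N$, then its centralizer is cyclic.*
- *If $g$ is elliptic, then its fixed set is a vertex, an edge, or the star of a vertex. The center $p(g)$ of this set is fixed by the centralizer of $g$.*
- *If $g,g'$ are commuting non-trivial elliptic elements, then $d(p(g),p(g'))\le1$.*

*Proof.* The stabilizers of two distinct edges at a vertex meet in the fiber subgroup of that vertex. The fiber subgroups of adjacent vertices meet trivially. This gives the three possible fixed sets. It also shows that the centralizer of a hyperbolic element acts faithfully, by translations, on its axis.

In the last assertion, $p(g)$ is fixed by $g'$. The fixed set of $g'$ lies within distance one of $p(g')$. ∎

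The following proposition belongs to the circle of results on non-zero degree maps going back to Rong [9]. We prove the form we need.

**Proposition 2.2.** *Let $F:M\to N$ be a map of non-zero degree between plumbings in $\mathfrak M$, and let $T$ be a JSJ torus of $N$. Then $F_*$ maps the group of some JSJ torus of $M$ injectively into a conjugate of $\pi_1T$.*

*Proof.* Suppose not. Call a JSJ torus of $M$ *thin* if $F_*$ is not injective on its group. The kernel then contains a primitive class, so the restriction of $F$ to a thin torus extends over a solid torus.

Cut $M$ along all thin tori, and fill both sides of each with copies of this solid torus. We get closed oriented manifolds $Z_j$, with maps to $N$ whose degrees add up to $\deg F$. We show that each homomorphism $\pi_1Z_j\to\pi_1N$ factors through a group with $H_3=0$. Since $N$ is aspherical, this gives $\deg F=0$, a contradiction.

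For a vertex $t$ of $\mathcal T_M$, let $g_t$ be the image under $F_*$ of the oriented fiber in its stabilizer.

Suppose first that $Z_j$ contains a JSJ torus that is not thin. Let $X\subset\mathcal T_M$ be a subtree corresponding to the unfilled part of $Z_j$. Each edge group of $X$ has image $\mathbb Z^2$. By Lemma 2.1, $g_t$ is therefore non-trivial and elliptic for every vertex $t$ of $X$.

The image of the group of an edge $ts$ of $X$ fixes the segment $[p(g_t),p(g_s)]$. By our assumption, this segment misses the open edges of $\mathcal T_N$ lying over $T$. Hence all the points $p(g_t)$, $t\in X$, lie in one component of the complement of these open edges. The image of $\pi_1Z_j$ preserves that component. So it lies in a conjugate of the group of a component of $N$ cut along $T$. This is an aspherical 3-manifold with boundary, so it has $H_3=0$.

Otherwise $Z_j$ is a single filled block $\Sigma_t\times S^1$. If $g_t\ne1$, the image of $\pi_1Z_j$ centralizes $g_t$. So it is cyclic or lies in a vertex group.

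If $g_t=1$, let $\widehat\Sigma$ be obtained from $\Sigma_t$ by capping the boundary curves that $F_*$ kills. Each filling meridian projects to a power of a boundary curve. Since $\pi_1N$ is torsion-free, either this power is zero or the curve has been capped. So the homomorphism factors through $\pi_1\widehat\Sigma$, which also has $H_3=0$. ∎

*Proof of theorem B.* The implication $4\Rightarrow1$ is Proposition 1.5.

Let $N_0$ be the plumbing with two blocks of genus one and charge zero, joined by two tori with intersection numbers $1$ and $-1$. It has an NPC-metric by Lemma 1.1, with $\gamma=0$. So $1\Rightarrow2$. The implication $2\Rightarrow1$ follows from Theorem A by transitivity.

$1\Rightarrow3$. In $H_1(N_0;\mathbb Q)$ the relations (1) are trivial. By the Mayer–Vietoris sequence, the two fibers are therefore independent. So both JSJ tori of $N_0$ inject in rational homology.

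Some standard cover $M'$ of $M$ maps to $N_0$ with non-zero degree. For the torus $T'\subset M'$ given by Proposition 2.2, the map $H_1(T';\mathbb Q)\to H_1(N_0;\mathbb Q)$ is injective. It factors through $H_1(M';\mathbb Q)$.

$3\Rightarrow4$. Suppose (i)–(iii) fail for $M$. By Lemma 0.1 they fail for every finite cover $M'$. For any $\alpha\in H^1(M';\mathbb R)$, relation (1) shows that $a_v=\alpha(f_v)$ and $\gamma_w=\operatorname{sgn}b_w$ solve (CE).

Consider an edge $w:v\to v'$. If one end, say $v$, lies in a definite component, then Lemma 1.2 gives $\alpha(f_w)=0$ for all $\alpha$.

Otherwise, since (ii) fails, both ends lie in the same singular component $C$. Let $l$ be a positive vector spanning $\ker H_C$. Lemma 1.2 gives
$$l_v\,\alpha(f_{-w})=\operatorname{sgn}(k_vb_w)\,l_{v'}\,\alpha(f_w)\quad\text{for all }\alpha .$$
In both cases a non-zero homology class of the torus dies in $M'$. So 3 fails. ∎

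*Proof of the corollary.* A manifold dominates each of its prime summands. So sufficiency follows from [14] and Theorem B.

Conversely, let $M$ be universal with $\|M\|=0$. Then $M\succeq N_0$. A finite cover of $M$ is a connected sum of finite covers of its prime summands and copies of $S^1\times S^2$. Since $N_0$ is aspherical, degrees add over summands. Hence some prime summand virtually dominates $N_0$.

By geometrization, this summand is finitely covered by a torus bundle, a circle bundle, or a manifold in $\mathfrak M$. A torus bundle has solvable group, so it cannot dominate $N_0$. For a circle bundle, either the fiber dies and the homomorphism factors through a surface group, or the image centralizes a non-trivial element. By Lemma 2.1, the degree is zero in both cases. So the third case holds, and Theorem B applies. ∎

**Remark.** Universality and virtual fibering are independent. A plumbing with two blocks of positive genus and charge $1$, joined by one torus, is the mapping torus of a separating Dehn twist. It has a single signed component, which is singular, so it is not universal.

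A chain of three blocks with charges $1,0,0$ satisfies (i). But here (CE) has no solution with all $a_v>0$. So this manifold has no NPC-metric, and by [15, Proposition 2.1] it is not virtually fibered.

## 3. Proof of theorem C

*Proof of part 1.* Suppose that $M\succeq N$ and $\theta(N)<\theta(M)$. We may assume that $N$ is standard. The plan is to solve a twisted compatibility equation on a cover of $N$, and to pull the solution back to a cover of $M$, where no non-zero solution can exist.

*A twisted solution.* We claim that there are $\theta\in(\theta(N),\theta(M))$, a rational $\gamma\in[0,1]$, and a non-zero vector $\beta$ such that
$$K_N\beta=\gamma\,(\cosh\theta\,A_N^0+\sinh\theta\,A_N^1)\,\beta.\tag{4}$$

If some charge $k_u$ vanishes, take $\gamma=0$ and let $\beta$ be supported at $u$. Otherwise, let $R(\theta)$ be the Perron–Frobenius eigenvalue of $K_N^{-1}(\cosh\theta\,A_N^0+\sinh\theta\,A_N^1)$. It is continuous and strictly increasing, and it exceeds $1$ for $\theta>\theta(N)$. Choose $\theta$ with $R(\theta)$ rational, put $\gamma=1/R(\theta)$, and let $\beta$ be the eigenvector. This proves the claim.

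Choose $n>0$ such that $n(1\pm\gamma)/4$ are integers. By (P3), there is a cover $N'$ with the same vertices as $N$, with charges $nk_u$, and with each edge replaced by $n$ parallel edges.

Put $s(u)=-1$ if $k_u<0$, and $s(u)=1$ otherwise. For each edge $uu'$ of $\Gamma_N$, choose a direction $u\to u'$. Put $\epsilon=1$ if $\operatorname{sgn}k_u=\operatorname{sgn}k_{u'}$, and $\epsilon=-1$ otherwise. To the $n$ parallel edges $w:u\to u'$ assign numbers $x_w$ as follows:

- each of $s(u)e^{\theta}$ and $s(u)\epsilon e^{-\theta}$ is used $n(1+\gamma)/4$ times;
- the negative of each is used $n(1-\gamma)/4$ times.

Put $x_{-w}=1/x_w$. For either direction of the edge, the mean of $x_w$ is the value of $s$ at the initial vertex times $\gamma\cosh\theta$ if $\epsilon=1$, and times $\gamma\sinh\theta$ if $\epsilon=-1$. (If a zero charge occurs, then $\gamma=0$ and all means vanish.) So (4) gives
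$$nk_u\beta_u=\sum_{w:u\to u'}x_w\beta_{u'} .$$

Hence there are homomorphisms $\alpha_u:H_1(N'_u)\to\mathbb R$ with $\alpha_u(f_u)=\beta_u$ and $\alpha_u(f_{-w})=x_w\beta_{u'}$. On the torus of $w:u\to u'$ they satisfy $\alpha_u=x_w\alpha_{u'}$.

*Passing to the tree.* Choose a nowhere zero function $X$ on the vertices of $\mathcal T_{N'}$ such that $X(p')=x_wX(p)$ for each edge $p\to p'$ over $w$. There is a character $\chi:\pi_1N'\to\mathbb R^*$ with $X(hp)=\chi(h)X(p)$. Extend $\Theta=\log|X|$ linearly over the edges. This function is $\theta$-Lipschitz.

For an elliptic element $g$ fixing a vertex $p$ over $u$, put $c(g)=X(p)\alpha_u(g)$. The values at adjacent fixed vertices agree, so $c(g)$ is well defined. The function $c$ is a homomorphism on the stabilizer of each point, and
$$c(hgh^{-1})=\chi(h)c(g).$$

*Pulling back.* Take a standard cover $M'$ of $M$ with a map $F:M'\to N'$ of non-zero degree. By Lemma 0.1, $H_{M'}(\theta)$ is positive definite. In particular, no charge of $M'$ vanishes.

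For a vertex $t$ of $\mathcal T_{M'}$, define $g_t$ as in Proposition 2.2. Put
$$\psi_t=c(g_t)\,e^{-\Theta(p(g_t))}$$
if $g_t$ is non-trivial and elliptic, and $\psi_t=0$ otherwise. For an edge $w:t\to t'$ with $\psi_t\psi_{t'}\ne0$, put
$$\delta_w=\Theta(p(g_{t'}))-\Theta(p(g_t)).$$
For all other edges put $\delta_w=0$.

Then $\delta_{-w}=-\delta_w$, and $|\delta_w|\le\theta$ by Lemma 2.1. The numbers $|\psi_t|$, $\psi_t\psi_{t'}$ and $\delta_w$ are invariant under $\pi_1M'$, so they descend to $\Gamma_{M'}$.

Suppose $\psi_t\ne0$. The image of the stabilizer of $t$ fixes $p(g_t)$, so $c$ is a homomorphism on it. This image contains $g_{t'}$ for every neighbour $t'$. Applying $c\circ F_*$ to (1), we get
$$k_t\,c(g_t)=\sum_{w:t\to t'}c(g_{t'}),$$
where we take one edge from each orbit of the stabilizer of $t$. Multiplying by $\operatorname{sgn}(k_t)\,c(g_t)\,e^{-2\Theta(p(g_t))}$ gives
$$|k_t|\psi_t^2=\operatorname{sgn}(k_t)\sum_{w:t\to t'}e^{\delta_w}\psi_t\psi_{t'} .$$
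This identity holds trivially when $\psi_t=0$.

Sum it over the vertices of $\Gamma_{M'}$. An edge whose ends have charges of the same sign contributes at most $2\cosh\theta\,|\psi_t\psi_{t'}|$ to the right side. Any other edge contributes at most $2\sinh\theta\,|\psi_t\psi_{t'}|$. Therefore
$$|\psi|^tH_{M'}(\theta)\,|\psi|\le0,$$
and so $\psi=0$.

Finally, choose $u$ with $\beta_u\ne0$, and a boundary torus $T$ of $N'_u$. The homomorphism $c$ is non-zero on every conjugate of $\pi_1T$. By Proposition 2.2, there is an edge $tt'$ of $\mathcal T_{M'}$ such that $g_t$ and $g_{t'}$ generate a subgroup of finite index in such a conjugate. Then $\psi_t\ne0$ or $\psi_{t'}\ne0$, a contradiction. ∎

*Proof of part 2.* We may assume that both manifolds are standard. In the one-signed case, orient them so that all charges are positive.

Choose a rational $\tau$ with $\rho(N)\le\tau\le\rho(M)$. There are positive rational vectors $a$ and $\beta$ with
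$$A_Ma\ge\tau K_Ma,\qquad A_N\beta\le\tau K_N\beta$$
entrywise. Indeed, if $\tau$ equals the spectral radius, the Perron–Frobenius vector can be taken rational. Otherwise a rational approximation to it will do.

Put $I=\{(v,u):k_vk_u>0\}$, and let $r,\lambda$ be the projections. If $(v,u)\in I$, and $v',u'$ are neighbours of $v,u$ respectively, then $(v',u')\in I$. Define
$$\pi_{(v,u)}=\frac{(A_Ma)_v}{k_va_v}\,k_u\beta_u^2,\qquad \varphi_{(v,u)}=\frac{a_v}{\beta_u},\qquad h_{(v,u)}=(A_Ma)_v\,\beta_u,$$
$$Y_{(v,u)(v',u')}=(A_M)_{vv'}(A_N)_{uu'}\,\beta_u\beta_{u'} .$$

We check the conditions of Proposition 1.4. Condition (a) is clear. Condition (b) follows from
$$\beta_u(A_N\beta)_u\le\tau|k_u|\beta_u^2\le\pi_{(v,u)} .$$
For $i=(v,u)$, the left side of (c) equals $h_ik_u$ at the vertex $u$, and $-h_i(A_N)_{uu'}$ at each $u'\ne u$, as required. The sum in (d) is
$$\sum_{v:\,k_vk_u>0}a_v(A_Ma)_v>0 .$$
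Hence $M\succeq N$. ∎
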